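\documentclass[a4paper,twoside,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\FQ}{\mathbb{F}_q}
\newcommand{\FP}{\mathbb{F}_p}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}

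\theoremstyle{plain}
\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\title{Non-vanishing of twisted $L$-values in cyclotomic towers of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

The $p$-adic $L$-function of an elliptic curve $E/\QQ$ is built in \cite{mtt}
from the values $L(E,\chi,1)$, where $\chi$ runs through the Dirichlet characters
of $p$-power conductor. We know that it is not identically zero thanks to a theorem
of Rohrlich \cite{ro}: only finitely many of these values vanish. Combined with
Kato's work \cite{ka}, this also bounds the rank of $E$ in the cyclotomic
$\ZZ_p$-extension.

\medskip
Consider instead a global function field $F$ of characteristic $p$, with constant
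field $\FQ$ and two distinct places $\fp$ and $\infty$. The cyclotomic extension is
replaced by the compositum $\FF$ of all $\ZZ_p$-extensions of $F$ which are
unramified outside $\fp$ and totally split at $\infty$. Its Galois group $\Gamma$
is a product of infinitely many copies of $\ZZ_p$. The largest subfield $\FF_m$
of conductor dividing $\fp^m$ has degree
$$
d_m=[\FF_m:F]\asymp q^{m\deg\fp}.
$$
When $F$ is rational and $\deg\infty=1$, the $\FF_m$ are the $p$-parts of Carlitz's
cyclotomic fields.

In this setting the twisted $L$-values of an elliptic curve are encoded in
Teitelbaum's measure \cite{te}. The exceptional zero conjecture describes that
measure near the trivial character; it was proved by Hauer and Longhi \cite{hl} up
to a root of unity (see also P\'al \cite{pal}). Selmer groups over $\FF$ were
studied by Bandini and Longhi \cite{bl}. Recently Tan \cite{tan} has constructed
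$p$-adic $L$-functions for all $\ZZ_p^d$-extensions ramified at places of ordinary
reduction, and Tan, Trihan and Tsoi \cite{ttt} have proved the main conjecture for
semistable curves under a hypothesis on $\mu$-invariants.

These results do not say how often the interpolated values vanish. Rohrlich's
method averages over a Galois orbit of characters, and here an orbit contains only
$O(m)$ of the $d_m$ characters. The monodromy methods of Katz \cite{kz} and Ulmer
\cite{ul} require an enlargement of the constant field. Moreover, root numbers can
force about $d_m^{1/2}$ of the values to vanish (see section 3.3). The right
question is therefore how rare the vanishing is.

\bigskip
We answer it for abelian varieties $A/F$ of any dimension which satisfy the
following two conditions.
\begin{enumerate}
\item[(H1)] $A$ is ordinary over $F$, the Galois representation
$\big(\varprojlim A(\overline F)[p^N]\big)\otimes\QQ_p$ is absolutely irreducible,
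and $A(F^{s})[p^\infty]$ is finite.
\item[(H2)] There is a place $v_0\neq\fp$ at which $A$ is not potentially ordinary,
i.e.\ the abelian part of its semistable reduction is not ordinary.
\end{enumerate}
Every non-isotrivial elliptic curve satisfies (H1). It also satisfies (H2), except
possibly when $p\in\{2,3,5,7,13\}$ and $\fp$ is potentially supersingular. Our main
result (theorem \ref{main}) is that \emph{for every $a>0$,}
$$
\#\big\{\chi:\Gal(\FF_m/F)\to\mathbb{C}^\times\ :\ L(A,\chi,1)=0\big\}
=O\left(\frac{d_m}{(\log d_m)^a}\right).
$$
The Birch and Swinnerton-Dyer conjecture holds for the remaining twists, and
$$
\rk A(\FF_m)=O\left(\frac{d_m}{(\log d_m)^a}\right).
$$
For comparison, Brumer's bound \cite{br} for elliptic curves gives $O(d_m)$. The
constant field is fixed and arbitrary, and $p=2$ is allowed. The reduction of $A$
at $\fp$ is arbitrary as well: it may be supersingular or additive.

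\bigskip
The proof has three parts. First, the generic fibre of $A$ is ordinary even if its
reduction is not. Hence the local condition of Greenberg \cite{gr} makes sense at
$\fp$, and it defines a finitely generated Iwasawa module $\XX$ (section 2.1). We
show that $\XX$ controls the true Selmer group of a twist modulo $p^N$, where $N$
tends to infinity with the conductor (section 2.2). This is in the spirit of the
results of Coates and Greenberg \cite{cg} on deeply ramified extensions.

Secondly, the support of $\XX$ contains no coset of characters of finite
codimension (section 3.1). Such a coset would confine infinitely many id\`ele class
valued heights to a finite dimensional space, whereas the Serre--Tate parameter of
$A$ shows that these heights are linearly independent. The link between heights and
universal norms is due to Schneider \cite{sc} and Mazur--Tate \cite{mt}. Earlier
transcendence and non-vanishing results for periods and heights in characteristic
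$p$ are those of Voloch \cite{vo} and Papanikolas \cite{pap}.

Thirdly, we prove a statement of Manin--Mumford type for $\Gamma$ which turns the
absence of such cosets into a count (section 3.2). In finite rank, results of this
kind go back to Monsky \cite{mo}, Chai \cite{ch} and Serban \cite{ser}.

We do not obtain a saving of a power of $d_m$. Abelian varieties which are not
ordinary over $F$ are not treated, nor are characters whose order is not a power
of $p$.

\section*{Notations}

We write $F^s\subseteq\overline F$ for a separable and an algebraic closure of $F$,
$G_K=\Gal(F^s/K)$ and $G=G_F$. Cohomology of group schemes is flat cohomology. A
class in $H^1(k,A[p^N])$ is called \emph{Kummer} if it comes from $A(k)$.
Furthermore:
\begin{itemize}
\item $A$ is an abelian variety over $F$ satisfying (H1) and (H2), with a fixed
polarisation.
\item $\Sigma$ is a finite set of places, not containing $\fp$, which contains
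$\infty$ and all places other than $\fp$ where $A$ does not have good ordinary
reduction. Places which do not lie above $\Sigma\cup\{\fp\}$ are called
\emph{regular}.
\item $\kappa$ is the product of the orders of the geometric component groups of
the N\'eron model of $A$.
\item $\PP$ is the profinite set of places of $F^s$ above $\fp$. We fix
$\xi_0\in\PP$, with decomposition group $D$. For a $G$-module $W$, the module
$C(\PP,W)$ of continuous functions has the action $(gf)(\xi)=g\,f(g^{-1}\xi)$.
\item $U^{(m)}=1+\fp^m\OO_\fp$, and $k^{nr}$ is the maximal unramified extension of
a local field $k$.
\item $\Lambda=\ZZ_p[[\Gamma]]$, and $\widehat\Gamma$ is the group of characters of
finite order of $\Gamma$. We identify the roots of unity in $\mathbb C$ and in
$\Qb$, and extend characters to $\Lambda$ by continuity.
\end{itemize}

\section{Preliminaries}

\subsection{Ordinary abelian varieties}

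Let $\KK_N=F^{s\times}/(F^{s\times})^{p^N}$, written additively. For $K/F$ finite
and separable, Hilbert's theorem 90 gives
$$
\KK_N^{G_K}=K^\times/(K^\times)^{p^N},\qquad H^1(G_K,\KK_N)={\rm Br}(K)[p^N].
$$
Every completion $F_v$ is separable over $F$. Therefore $\KK_N$ \emph{injects} into
its local analogue $\KK_{N,v}$, formed with $F_v^s$.

The identity component $A[p^N]^0$ is of multiplicative type. We put
$$
T_N=A(\overline F)[p^N],\quad M_N=\Hom_{F^s}(\mu_{p^N},A[p^N]^0),\quad
Y_N=H^1(F^s,A[p^N]^0)=M_N\otimes\KK_N.
$$
The connected-\'etale sequence has a boundary map
$$
Q:T_N\longrightarrow Y_N,
$$
the Serre--Tate parameter of $A$. Its kernel is $A(F^s)[p^N]$. The Weil pairing of
the polarisation is trivial on $A[p^N]^0\times A[p^N]^0$. So it induces a pairing
$T_N\times M_N\to\ZZ/p^N$, and hence
$$
\langle\ ,\ \rangle:T_N\times Y_N\longrightarrow\KK_N.
$$
We abbreviate $[t,t']:=\langle t,Qt'\rangle$.

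Omitting the index $N$ means passing to the inverse limit, and $V=T\otimes\Qb$. The
pairing $T\times M\to\ZZ_p$ is non-degenerate. By (H1), \emph{the form $[\ ,\ ]$ is
non-zero on $V$}. The kernel $G_0$ of the action of $G$ on $T$ fixes its values.

\begin{Lemma}\label{complex}
Let $K/F$ be finite and separable.
\begin{enumerate}
\item[(i)] $H^1(K,A[p^N])$ is the group of pairs $(c,y)$, where $c:G_K\to T_N$ is a
cocycle, $y\in Y_N$ and $gy-y=Qc(g)$, modulo the pairs $(g\mapsto ga-a,\,Qa)$ with
$a\in T_N$. The image of $(c,y)$ in $H^1(K,T_N)$ is the class of $\pm c$.
\item[(ii)] The form $[\ ,\ ]$ is symmetric.
\item[(iii)] The cup product of $(c,y)$ and $(c',y')$ in ${\rm Br}(K)[p^N]$ is, up
to sign, the class of
$$
z(g)=\langle c(g),gy'\rangle+\langle c'(g),y\rangle .
$$
\end{enumerate}
The same holds over separable algebraic extensions of $F_v$.
\end{Lemma}

\begin{proof}
For a finite commutative group scheme $B$, let $C^\bullet(B)$ be its \v Cech complex
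for $\overline F/F^s$. This complex computes $H^*(F^s,B)$, and its
$G_K$-hypercohomology computes $H^*(K,B)$, compatibly with cup products (see
\cite[Ch.\ VI]{sh}). If $B$ is connected, then $C^0(B)=0$ and $H^1(F^s,B)$ is the
group of $1$-cocycles. So $T_N\stackrel{Q}{\to}Y_N$ is a subcomplex of
$C^\bullet(A[p^N])$. The inclusion is a quasi-isomorphism, because over $F^s$ the
groups $\mu_{p^N}$ and $\ZZ/p^N$ have cohomology only in degree $1$ and $0$,
respectively. This gives (i).

On this subcomplex the \v Cech product with values in $C^\bullet(\mu_{p^N})$ is
$$
t\cup t'=0,\qquad y\cup y'=0,\qquad t\cup y=\langle t,y\rangle=-\,y\cup t .
$$
The Leibniz rule for $t\cup t'$ is (ii). The product in the total complex, with its
Koszul sign, is (iii).
\end{proof}

Let $\EE_N\subseteq\KK_N$ be the subgroup of elements which, at each regular place of
$F^s$, are fixed by inertia and have valuation $0$ in $\ZZ/p^N$.

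\begin{Lemma}\label{units}
$Q(T_N)\subseteq M_N\otimes\EE_N$. If $K/F$ is unramified outside $\fp$ and $(c,y)$
is Kummer over $K_w^{nr}$ for all regular $w$, then $c$ vanishes on the inertia groups
at the regular places and $y\in M_N\otimes\EE_N$.
\end{Lemma}

\begin{proof}
Let $R$ be the valuation ring of $K_w^{nr}$. The connected-\'etale sequence extends
to $R$, with constant \'etale quotient. So $Q$ takes values in
$H^1(R,A[p^N]^0)=M_N\otimes R^\times$, and this group surjects onto $H^1(R,A[p^N])$,
which contains the Kummer classes. As inertia acts trivially on $T_N$, the claims
follow from lemma \ref{complex}(i).
\end{proof}

We have $A/A[p^N]^0=A^{(p^N)}$, and the iterated Verschiebung
$\Ver^N:A^{(p^N)}\to A$ is \'etale with kernel $T_N$. Thus, over any field $k\supseteq F$,
\begin{equation}\label{ver}
\text{the Kummer class of }x\in A(k)\text{ dies in }H^1(k,T_N)
\iff x\in\Ver^NA^{(p^N)}(k).
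\end{equation}
The next lemma is the only place where (H2) is needed.

\begin{Lemma}\label{nonord}
Let $K/F$ be finite and separable and $y\in Y^{G_K}$. Assume that $(0,y)$ is Kummer
for all $N$ at the places above $v_0$. Then there is a non-zero $u\in T$, independent
of $y$, such that $\langle u,y\rangle\in\KK$ is fixed by $G_0$.
\end{Lemma}

\begin{proof}
Choose a finite separable extension $k$ of $F_{v_0}$, containing $K$, over which $A$
has split semistable reduction. By Raynaud's uniformisation \cite{bol},
$A(k)=\tilde A(k)/\Pi$, where $\Pi$ is a lattice and $\tilde A$ is an extension of an
abelian scheme $B/\OO_k$ by a torus. There is an exact sequence
$$
0\to\tilde A[p^N]\to A[p^N]\to\Pi/p^N\to0
$$
whose boundary map is the Kummer map of $\Pi\subseteq\tilde A(k)$. Hence $y$ is
already a Kummer class for $\tilde A$. Its image $\bar y$ is then a Kummer class for
$B$, and by compactness it comes from one point $x\in B(k)$ for all $N$. By
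\eqref{ver}, $x\in\Ver^NB^{(p^N)}(k)$ for all $N$. All $B^{(p^N)}$ have the same
number $n$ of points over the residue field. Writing $\hat B$ for the formal group, we get
$$
nx\in\bigcap_N\Ver^N\hat B^{(p^N)}(\fm_k).
$$

Let $\hat B^\mu$ be the multiplicative part of the $p$-divisible group $\hat B$ over
$\OO_k$. By (H2), $\dim\hat B^\mu<\dim B$. On the special fibre of
$\hat B/\hat B^\mu$, some iterate of the Verschiebung has zero differential. That
iterate and its Frobenius twists send points with coordinates in $\fm_k^i$ to points
with coordinates in $\fm_k^{i+1}$. Therefore $nx$ maps to zero in
$\hat B/\hat B^\mu$, i.e.\ $nx\in\hat B^\mu(\fm_k)$.

Let $M'\subseteq M$ be the preimage of the submodule defined by $\hat B^\mu$. It has
smaller rank than $M$. The \'etale Tate module of $B$ equals that of $\tilde A$, which
lies in $T$. So lemma \ref{complex}(i) for $B$, together with the compactness of $T$, gives
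$$
ny\in M'\otimes\KK_{v_0}+Qt\qquad\text{for some }t\in T .
$$
Take $u\neq0$ orthogonal to $M'$. Then $n\langle u,y\rangle=[u,t]$ in $\KK_{v_0}$, and
hence in the torsion-free group $\KK$.
\end{proof}

\subsection{Twists}

Let $\chi\in\widehat\Gamma$ be non-trivial, $K/F$ the cyclic extension which it cuts
out, and $\tau\in\Gal(K/F)$ an element of order $p$. We put
$N_\tau=1+\tau+\dots+\tau^{p-1}$ and
$$
A_\chi:=\ker\big(N_\tau:{\rm Res}_{K/F}A\to{\rm Res}_{K/F}A\big).
$$
This is an abelian variety over $F$. Its $L$-function is the product of the
$L(A,\chi',s)$, where $\chi'$ runs through the Galois conjugates of $\chi$.

\begin{Thm}[Kato--Trihan \cite{kt}]\label{kt}
If the $\ell$-primary part of the Tate--Shafarevich group of an abelian variety over
$F$ is finite for one prime $\ell$ (possibly $\ell=p$), then the whole group is finite
and the Birch and Swinnerton-Dyer conjecture holds for that variety.
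\end{Thm}

We define
$$
Z:=\{\chi\in\widehat\Gamma-\{1\}\ :\ \Sel_{p^\infty}(A_\chi/F)\text{ is infinite}\}.
$$
This set is stable under $\chi\mapsto\chi^b$ for $b\in\ZZ_p^\times$. By theorem
\ref{kt} it contains every $\chi\ne1$ with $L(A,\chi,1)=0$.

\subsection{The Iwasawa algebra}

Let $\GG$ be the Galois group of the maximal abelian pro-$p$ extension of $F$ which is
unramified outside $\fp$ and totally split at $\infty$. By class field theory,
$U^{(1)}$ is an open subgroup of $\GG$. So the torsion of $\GG$ is finite,
$\Gamma=\GG/{\rm torsion}$ contains $U^{(1)}$ as an open subgroup, and
$$
\Gamma_m:=\Gal(\FF_m/F)=\Gamma/U^{(m)}.
$$

Every torsion-free abelian pro-$p$ group $\Gamma'$ is a product of copies of $\ZZ_p$.
So $\ZZ_p[[\Gamma']]$ is an inverse limit of power series rings in finitely many
variables. It is a local domain over which Weierstrass preparation holds. It is also
integrally closed: if $f/g$ is integral, then $g$ divides $f$ at each finite stage where
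$g$ is non-zero, and the quotients are compatible.

\begin{Def}
A continuous homomorphism $\lambda:\Gamma\to\ZZ_p$ is \emph{moderate} if there is a
constant $C$ such that $|\lambda(u)|_p\le C/m$ for all $m\geq1$ and $u\in U^{(m)}$.
\end{Def}

\begin{Lemma}\label{moderate}
Let $\Gamma'\neq1$ be a closed subgroup of $\Gamma$ and $0\ne f\in\FP[[\Gamma']]$. There
is a moderate $\lambda$, non-zero on $\Gamma'$, such that the image of $f$ in
$\FP[[\lambda(\Gamma')]]$ is non-zero.
\end{Lemma}

\begin{proof}
Let $\pi$ be a uniformiser at $\fp$ and $(\theta_j)$ an $\FP$-basis of the residue field.
Each $u\in U^{(1)}$ is uniquely a product $\prod_{p\nmid i,\,j}(1+\theta_j\pi^i)^{x_{ij}}$
with $x_{ij}\in\ZZ_p$, and $u\in U^{(m)}$ implies $|x_{ij}|_p\le i/m$. A multiple of each
$x_{ij}$ extends to $\Gamma$. So the moderate homomorphisms form a $\ZZ_p$-module which
separates the points of $\Gamma$.

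Finitely many of them therefore define a quotient $\ZZ_p^r$ of $\Gamma'$, with $r\geq1$,
on which $f$ stays non-zero. If $r\ge2$, the primitive elements $\gamma\in\ZZ_p^r$ give
infinitely many distinct primes $(\gamma-1)$ of $\FP[[\ZZ_p^r]]$. One of them does not
divide $f$, and we may pass to the quotient by $\gamma$. We end with a surjection onto
$\ZZ_p$, a multiple of which is the restriction of a moderate homomorphism.
\end{proof}

\section{Selmer groups and heights}

In this section $K$ always denotes a finite subextension of $\FF/F$.

\subsection{The ordinary Selmer group}

We define a discrete $G$-module
$$
\NN_N:=\big(C(\PP,T_N)\oplus Y_N\big)\big/\{(a,Qa):a\in T_N\},
$$
where $a$ is viewed as a constant function. Each element has a unique representative
$(t,y)$ with $t(\xi_0)=0$. In particular $\NN_N=\NN_{N+1}[p^N]$.

Let $s\in\NN_N^{G_K}$ be represented by $(t,y)$. The equation
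\begin{equation}\label{cocycle}
g(t,y)=(t,y)+\big(c(g),Qc(g)\big)\qquad(g\in G_K)
\end{equation}
defines a cocycle $c$, and thus a class $\cl(s)=(c,y)\in H^1(K,A[p^N])$. By Shapiro's
lemma, the image of $\cl$ consists of the classes which die in $H^1(K_w,T_N)$ for all
$w\mid\fp$. The kernel of $\cl$ is a quotient of the finite group $C(\PP,T_N)^{G_K}$.

\begin{Def}
$\Sc_N(K)$ is the group of $s\in\NN_N^{G_K}$ such that $\cl(s)$ is Kummer over
$K_w^{nr}$ for all $w\nmid\fp$. We put $\Sc=\bigcup_{N,K}\Sc_N(K)$ and
$$
\XX:=\Hom(\Sc,\QQ_p/\ZZ_p),\qquad(\gamma x)(s)=x(\gamma s).
$$
\end{Def}

The fields $K_w^{nr}$ do not depend on $K$, so that
\begin{equation}\label{control}
\Sc_N(K)=\Sc[p^N]^{\Gal(\FF/K)}.
\end{equation}
The group $H^1(K_w^{nr}/K_w,A)$ is the cohomology of the component group
\cite[I.3.8]{mi}. Hence $\kappa\cl(s)$ is Kummer over $K_w$ for all $w\nmid\fp$.

\begin{Prop}\label{fg}
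$\XX$ is a finitely generated $\Lambda$-module.
\end{Prop}

\begin{proof}
By \eqref{control} and the topological Nakayama lemma, it suffices to show that
$\Sc_1(F)$ is finite. On a subgroup of finite index, $\cl(s)=(c,y)$ is Kummer at all
$v\neq\fp$. The group $A(F_v)/\Ver A^{(p)}(F_v)$ is finite, since $\Ver$ is \'etale and
$A(F_v)$ is compact. So on a smaller subgroup of finite index, $c$ is locally trivial on
$\Sigma\cup\{\fp\}$. It is unramified elsewhere by lemma \ref{units}. By class field
theory over the splitting field of $T_1$, this leaves finitely many classes $c$.

If the class of $c$ is trivial, then $\cl(s)=(0,y)$ with $y\in(M_1\otimes\EE_1)^G$. This
group is finite by the unit theorem and the finiteness of the class group, applied to
the splitting field of $M_1$. Finally, $\cl$ has finite kernel.
\end{proof}

We write
$$
\Sc(K):=\varprojlim_N\Sc_N(K)=\Hom\big(\XX\otimes_\Lambda\ZZ_p[\Gal(K/F)],\ZZ_p\big).
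$$
For a character $\chi$ of $\Gal(K/F)$, let $\VV(\chi)$ be the $\chi$-eigenspace of
$\Sc(K)\otimes\Qb$. It is dual to $\XX\otimes_{\Lambda,\chi}\Qb$ and does not depend on
$K$. Since $\chi$ and $\chi^{-1}$ are conjugate over $\QQ_p$, the spaces $\VV(\chi)$ and
$\VV(\chi^{-1})$ have the same dimension.

\subsection{Highly ramified characters}

We keep the notations $\chi$, $K$, $\tau$ of section 1.2.

\begin{Lemma}\label{close}
Fix $N$, and let the conductor of $\chi$ be sufficiently large. If $w\mid\fp$, then
$\tau$ fixes $w$, and every $x\in A(K_w)$ with $N_\tau x=0$ satisfies
$$
px\in\Ver^NA^{(p^N)}(K_w).
$$
\end{Lemma}

\begin{proof}
Let $\fp^{\nu+1}$ be the conductor and $e$ the ramification index of $K_w/F_\fp$. In
characteristic $p$ we have $(U^{(i)})^p\subseteq U^{(pi)}$. So the ramification groups
with upper index in $(\nu/p,\nu]$ all equal $\langle\tau\rangle$. The last break in the
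lower numbering is therefore at least $(\nu-\nu/p)\,e/p$. With the valuation $\ord_\fp$
normalised on $F_\fp$, this gives
$$
\ord_\fp(\tau\alpha-\alpha)\ \ge\ \nu\,(p-1)/p^2\qquad\text{for all }\alpha\in\OO_{K_w}.
$$
Embed $A$ in a projective space over $F_\fp$, with its chordal metric. As
$\nu\to\infty$, the distance between $x$ and $\tau^ix$ tends to zero, uniformly in $K_w$
and $x$. Morphisms of projective varieties, such as the group operations of $A$, are
Lipschitz on $\overline F_\fp$-points. Hence
$$
px=\sum_{i=0}^{p-1}(x-\tau^ix)
$$
tends to the origin uniformly.

The map $\Ver^N$ is \'etale. On a fixed polydisc around the origin it thus has a
section given by convergent power series over $F_\fp$. This section sends $K_w$-points
to $K_w$-points.
\end{proof}

Let $J$ be the ideal of all $f\in\Lambda$ which tend to zero along $Z$, i.e.\ such that
for each $\varepsilon>0$ we have $|\chi(f)|_p<\varepsilon$ for all but finitely many
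$\chi\in Z$.

\begin{Prop}\label{ann}
The annihilator of $\XX$ is contained in $J$.
\end{Prop}

\begin{proof}
Fix $N\ge4$. Only finitely many characters have bounded conductor, so lemma
\ref{close} applies to almost all $\chi\in Z$. For such a $\chi$, choose
$\sigma\in\Sel_{p^N}(A_\chi/F)$ of order $p^N$, and let $\sigma_K$ be its image in
$\Sel_{p^N}(A/K)$. The map $p-N_\tau:{\rm Res}_{K/F}A\to A_\chi$ restricts to
multiplication by $p$ on $A_\chi$. So $\sigma_K$ has order at least $p^{N-1}$.

At $w\mid\fp$, the class $\sigma_K$ comes from a point killed by $N_\tau$. By lemma
\ref{close} and \eqref{ver}, $p\sigma_K$ dies in $H^1(K_w,T_N)$. Thus
$p\sigma_K=\cl(s)$ for some $s\in\Sc_N(K)$. The element $(p-N_\tau)s$ is killed by
$N_\tau$ and maps to $p^2\sigma_K$, so its order is at least $p^{N-3}$.

The ring $\Lambda$ acts on this element through
$\ZZ_p[\Gal(K/F)]/(N_\tau)\cong\ZZ_p[\chi]$. If $f$ annihilates $\XX$, it annihilates
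$\Sc$. Hence $\chi(f)$ does not divide $p^{N-4}$ in $\ZZ_p[\chi]$, i.e.\
$|\chi(f)|_p<p^{4-N}$.
\end{proof}

\subsection{The height pairing}

Let $\HH_N=C(\PP,\EE_N)/\EE_N$. For $s=(t,y)$ and $s'=(t',y')$ in $\Sc_N(K)$ we define
\begin{equation}\label{beta}
\beta(\xi):=\langle t(\xi),y'\rangle+\langle t'(\xi),y\rangle-[t(\xi),t'(\xi)]
\qquad(\xi\in\PP).
\end{equation}
The values lie in $\EE_N$ by lemma \ref{units}. If $(a,Qa)$ is added to $(t,y)$, then
$\beta$ changes by the constant $\langle a,y'\rangle$, and likewise for $s'$. So
\eqref{beta} gives a well-defined, bilinear and $G$-equivariant map
$$
\beta:\Sc_N(K)\times\Sc_N(K)\longrightarrow\HH_N .
$$

\begin{Def}
$\BB_N(K)\subseteq\HH_N^{G_K}$ consists of the classes of those functions
$f\in C(\PP,\EE_N)$ for which there is $b\in\KK_N$, fixed by the inertia groups at all
regular places, such that $f-b$ is $G_K$-invariant.
\end{Def}

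\begin{Lemma}\label{brauer}
$\kappa^2\beta(s,s')\in\BB_N(K)$ for all $s,s'\in\Sc_N(K)$.
\end{Lemma}

\begin{proof}
Replace $s,s'$ by $\kappa s,\kappa s'$, so that their classes are Kummer at all
$w\nmid\fp$. By \eqref{cocycle}, the function \eqref{beta} satisfies
$$
g\beta-\beta=\langle c(g),gy'\rangle+\langle c'(g),y\rangle=z(g)\qquad(g\in G_K).
$$
Evaluating at $\xi\in\PP$, we see that $z$ is a coboundary on the decomposition group
of $\xi$. At $w\nmid\fp$ the class of $z$ is a cup product of two Kummer classes (lemma
\ref{complex}), and so it is trivial \cite[III.7]{mi}. By the Hasse principle for
${\rm Br}(K)$, there is $b\in\KK_N$ with $z(g)=gb-b$. By lemma \ref{units}, $z$ vanishes
on the inertia groups at the regular places.
\end{proof}

Let $C_K$ be the quotient of the id\`ele class group of $K$ by the groups $K_w^\times$
for $w$ above $\Sigma$ and $\OO_w^\times$ for $w$ regular. Take $f$ and $b$ as in the
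definition. The invariant function $f-b$ gives an element of
$\prod_{w\mid\fp}K_w^\times/p^N$. At a regular place $w$, the element $b$ has a
valuation $\ord_w(b)\in\ZZ/p^N$. It does not depend on the place of $F^s$ above $w$,
because $gb-b\in\EE_N$ for $g\in G_K$. We set
$$
h_K(f):=\text{the class of }\Big((f-b)_{w\mid\fp},\ (\pi_w^{-\ord_w(b)})_{w\text{ regular}}\Big)
\ \in\ C_K/p^N .
$$

\begin{Lemma}\label{height}
The map $h_K:\BB_N(K)\to C_K/p^N$ is a well-defined injective homomorphism. For
$K\subseteq K'$, the norm maps $\BB_N(K')$ into $\BB_N(K)$, and
$h_K\circ N_{K'/K}=N_{K'/K}\circ h_{K'}$.
\end{Lemma}

\begin{proof}
Adding the same element of $\EE_N$ to $f$ and $b$ does not change the id\`ele. For given
$f$, the element $b$ is unique up to $K^\times/p^N$, which changes the id\`ele by a
principal one. If $h_K(f)=0$, we may therefore choose $b$ such that all $\ord_w(b)$
vanish and $f-b$ is trivial in $\prod_{w\mid\fp}K_w^\times/p^N$. Since $\KK_N$ injects
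into $\KK_{N,\fp}$, the function $f$ is then the constant $b\in\EE_N$.

For the last assertion, let $g$ run through representatives of $G_K/G_{K'}$. The
id\`ele attached to $(\sum gf,\sum gb)$ is the norm of the one attached to $(f,b)$.
\end{proof}

From now on we pass to the inverse limit over $N$ and extend scalars without further
mention. By class field theory, $\varprojlim C_F/p^N$ is the quotient of $\GG$ by the
Frobenius elements at $\Sigma$. Let $s\in\VV(\chi)$ and $s'\in\VV(\chi^{-1})$. Then
$\beta(s,s')$ is $G$-invariant, so a non-zero multiple of it is a norm from
$\BB(K)\otimes\Qb$. Thus it lies in $\BB(F)\otimes\Qb$, and we can define the
\emph{height}
$$
h(s,s'):=h_F\big(\beta(s,s')\big).
$$

The heights belonging to different characters are independent in a strong sense:

\begin{Prop}\label{indep}
Let $\chi_1,\dots,\chi_n\in\widehat\Gamma$. Assume that the $2n$ characters
$\chi_i^{\pm1}$ have distinct restrictions to $G_0$, and that none of them restricts to an
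eigencharacter of $D$ on $V$. If $s_i\in\VV(\chi_i)$ and $s_i'\in\VV(\chi_i^{-1})$ are
non-zero, then the $h(s_i,s_i')$ are linearly independent over $\Qb$.
\end{Prop}

\begin{proof}
Let $H=G_0\cap\bigcap_i\ker\chi_i$. Let $\chi$ be one of the $2n$ characters, and
$s=(t,y)\in\VV(\chi)$ non-zero. The equation
$$
\chi(g)^{-1}g(t,y)=(t,y)+\big(c(g),Qc(g)\big)
$$
defines a cocycle $c:G\to V\otimes\chi^{-1}$, whose restriction to $H$ is a
$G$-equivariant homomorphism. We claim that $c|_H\ne0$.

Suppose not. As $\chi\ne\chi^{-1}$ on $G_0$, there is $g_0\in G_0$ with $\chi(g_0)\ne1$.
It is central in $G/H$ and acts on $V\otimes\chi^{-1}$ by a scalar different from $1$. So
the identity $c(gg_0)=c(g_0g)$ shows that $c$ is a coboundary. After a change of
representative, $G$ acts on both $t$ and $y$ through $\chi$. Then $D$ acts on $t(\xi_0)$
through $\chi$, whence $t(\xi_0)=0$ and $t=0$.

Now apply lemma \ref{nonord} to suitable multiples of the coordinates of $y$ in a
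$\QQ_p$-basis of $\Qb$. We obtain $u\ne0$ such that $g_0$ fixes $\langle u,y\rangle$. But
$g_0$ also multiplies this element by $\chi(g_0)$, so $\langle u,y\rangle=0$. The
subspace $\{u\in V:\langle u,y\rangle=0\}$ is thus non-zero and $G$-stable. By (H1) it is
all of $V$. Hence $y=0$, a contradiction.

Let $c_i,c_i'$ be the cocycles of $s_i,s_i'$. The span of the image of
$$
(c_1,c_1',\dots,c_n,c_n'):H\longrightarrow\bigoplus_i(V\otimes\chi_i^{-1})\oplus(V\otimes\chi_i)
$$
is a $G$-submodule with non-zero projection to each summand. The summands are
irreducible, and they are pairwise non-isomorphic because $G_0$ acts on them by distinct
characters. So the span is the whole direct sum.

Choose the representatives with $t(\xi_0)=0$, and let $\beta_i$ be the function
\eqref{beta} for $(s_i,s_i')$. Then $\beta_i(\xi_0)=0$, and $t(g\xi_0)=-c(g)$ for $g\in H$.
For $g,g'\in H$ it follows that
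$$
\beta_i(g\xi_0)+\beta_i(g'\xi_0)-\beta_i(gg'\xi_0)=[c_i(g),c_i'(g')]+[c_i(g'),c_i'(g)].
$$
Assume $\sum a_i\,h(s_i,s_i')=0$. By lemma \ref{height}, $\sum a_i\beta_i$ is constant,
hence zero. By bilinearity and the preceding paragraph,
$$
\sum_ia_i\big([u_i,w_i']+[w_i,u_i']\big)=0\qquad\text{for all }u_i,u_i',w_i,w_i'\in V.
$$
As the form $[\ ,\ ]$ is non-zero, all $a_i$ vanish.
\end{proof}

\section{Non-vanishing}

\subsection{Cosets of finite codimension}

By a \emph{coset of finite codimension} we mean a set
$$
\Omega=\{\chi\in\widehat\Gamma:\chi|_\Delta=\varphi|_\Delta\},
$$
where $\varphi\in\widehat\Gamma$ and $\Delta$ is a finitely generated $\ZZ_p$-submodule of
$\Gamma$.

\begin{Thm}\label{coset}
Every coset of finite codimension contains a character $\chi$ with $\VV(\chi)=0$.
\end{Thm}

Enlarging $\Delta$ only shrinks $\Omega$. So we may assume that $\Delta$ contains the
Frobenius elements at $\Sigma$ and that $\Gamma/\Delta$ is torsion-free. (The saturation
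of $\Delta$ is still finitely generated, since it embeds in a quotient $\ZZ_p^r$ of
$\Gamma$.) We call $\chi\in\Omega$ \emph{minimal} if $\dim\VV(\chi)$ is as small as
possible on $\Omega$. The proof of the theorem rests on the following lemma.

\begin{Lemma}\label{norms}
Let $\chi\in\Omega$ be minimal and $\lambda:\Gamma/\Delta\to\ZZ_p$ a continuous surjection.
\begin{enumerate}
\item[(i)] The character $\chi\zeta^\lambda$ is minimal for all but finitely many
$p$-power roots of unity $\zeta$.
\item[(ii)] $\lambda(h(s,s'))=0$ for all $s\in\VV(\chi)$ and $s'\in\VV(\chi^{-1})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\OO=\ZZ_p[\chi]$, and make $\OO[[X]]$ a $\Lambda$-algebra by
$\gamma\mapsto\chi(\gamma)(1+X)^{\lambda(\gamma)}$. The finitely generated module
$\XX_\lambda=\XX\otimes_\Lambda\OO[[X]]$ has a fibre of dimension
$\dim\VV(\chi\zeta^\lambda)$ at $X=\zeta-1$. This dimension is at least the rank of
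$\XX_\lambda$, with equality for almost all $\zeta$. By minimality, the rank equals
$\dim\VV(\chi)$. This proves (i), and it shows that $\XX_\lambda$ is free at the prime
$(X)$.

For (ii), let $K$ be the field cut out by $\chi$. By linearity we may assume
$s,s'\in\Sc(K)\otimes\OO$. By freeness, after multiplying $s$ by a power of $p$, there is
a $\Lambda$-linear map $\Theta:\XX\to\OO[[X]]$ which equals $s$ at $X=0$.

Let $F_n$ be the $n$-th layer of the $\ZZ_p$-extension defined by $\lambda$. Write
$$
\Theta\equiv\sum_{i\in\ZZ/p^n}\theta_i\,(1+X)^i\pmod{(1+X)^{p^n}-1}.
$$
Then $\theta_i\in\Sc(KF_n)\otimes\OO$, $\sum\theta_i=s$ and
$\gamma\theta_i=\chi(\gamma)\theta_{i-\lambda(\gamma)}$. So the elements
$\beta_i=\beta(\theta_i,s')$ satisfy $\gamma\beta_i=\beta_{i-\lambda(\gamma)}$. In
particular $\beta_0$ is $G_{F_n}$-invariant, and
$$
N_{F_n/F}\,\beta_0=\beta(s,s').
$$
The degree $[KF_n:F_n]$ divides $[K:F]$. By lemmas \ref{brauer} and \ref{height},
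$\kappa^2[K:F]\beta_0$ therefore lies in $\BB(F_n)\otimes\OO$, and
$\kappa^2[K:F]\,h(s,s')$ is the norm of its image under $h_{F_n}$. By class field theory,
$$
\kappa^2[K:F]\,\lambda(h(s,s'))\in p^n\OO .
$$
This holds for all $n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{coset}]
Assume that $\VV(\chi)\ne0$ for all $\chi\in\Omega$, and let $\chi_0$ be minimal. The
compact $p$-adic Lie group $G/G_0$ is topologically finitely generated, whereas
$\Gamma/\Delta$ has infinite rank. So there is a surjection
$\lambda_0:\Gamma/\Delta\to\ZZ_p$ which is non-zero on $G_0$. It is non-zero on $D$ as
well, since $U^{(1)}$ is open in $\Gamma$.

Fix $n>\rk\Delta$. For roots of unity $\zeta_1,\dots,\zeta_n$ of distinct and sufficiently
large $p$-power orders, the characters $\chi_i=\chi_0\zeta_i^{\lambda_0}$ satisfy the
hypotheses of proposition \ref{indep}. They are minimal by lemma \ref{norms}(i). We obtain
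$n$ linearly independent heights $h(s_i,s_i')$.

By lemma \ref{norms}(ii), all of these heights map to zero in
$(\Gamma/\Delta)\otimes\Qb$. But the kernel of $\varprojlim C_F/p^N\to\Gamma/\Delta$ has
rank at most $\rk\Delta$. This is a contradiction.
\end{proof}

\subsection{Counting characters}

We need Kronecker's theorem in several variables.

\begin{Thm}[Boyd \cite{bo}]\label{boyd}
A Laurent polynomial in several variables with integer coefficients and logarithmic Mahler
measure zero is, up to sign and a monomial factor, a product of cyclotomic polynomials
evaluated at non-constant monomials.
\end{Thm}

The next proposition uses nothing about $Z$ except its stability under $\ZZ_p^\times$.

\begin{Prop}\label{count}
At least one of the following holds.
\begin{enumerate}
\item[(i)] $\#(Z\cap\widehat\Gamma_m)=O(d_m/m^a)$ for every $a>0$.
\item[(ii)] There is a coset of finite codimension on which all elements of $J$ vanish.
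\end{enumerate}
\end{Prop}

\begin{proof}
We construct closed subgroups $\Gamma=\Gamma^0\supset\Gamma^1\supset\dots$ and write
$\Lambda_i=\ZZ_p[[\Gamma^i]]$. Suppose that $J\cap\Lambda_{i-1}\ne0$. Since $pf\in J$
implies $f\in J$, this intersection contains an element $f$ which is not divisible by $p$.
Let $\lambda_i$ be given by lemma \ref{moderate} for $f$ modulo $p$, and write
$$
\Gamma^i=\Gamma^{i-1}\cap\ker\lambda_i,\qquad\Gamma^{i-1}=\gamma_i^{\ZZ_p}\times\Gamma^i .
$$
By Weierstrass preparation, there is a monic $P_i\in\Lambda_i[X]$ with
$P_i(\gamma_i)\in J$.

\medskip\noindent
\textit{First case: the construction never stops.} Fix an integer $a\geq1$, and put
$\rho=p^{-1/(p-1)}$. Distinct $p$-power roots of unity have distance at least $\rho$. For
all $\chi\in Z$ outside a finite set,
$$
|\chi(P_i(\gamma_i))|_p<\rho^{\deg P_i}\qquad(1\le i\le a).
$$
Then $\chi(\gamma_i)$ is at distance less than $\rho$ from a root of the polynomial
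$\chi(P_i)$, which depends only on $\chi|_{\Gamma^i}$. So at most $\prod_i\deg P_i$ of these
characters have a given restriction to $\Gamma^a$.

On the other hand, the fibres of the restriction of $\widehat\Gamma_m$ to $\Gamma^a$ have
$[\Gamma:\Gamma^aU^{(m)}]$ elements. The map $(\lambda_1,\dots,\lambda_a)$ identifies
$\Gamma/\Gamma^a$ with an open subgroup of $\ZZ_p^a$. As the $\lambda_i$ are moderate, the
index is at least a constant times $m^a$. This gives (i).

\medskip\noindent
\textit{Second case: $J\cap\Lambda_a=0$ for some $a\ge0$.} The ring $\Lambda/J$ is finite
over $\Lambda_a$. So the primes $\fQ\supseteq J$ with $\fQ\cap\Lambda_a=0$ form a finite
non-empty set. For $b\in\ZZ_p^\times$, the automorphism $[b]:\gamma\mapsto\gamma^b$ of
$\Lambda$ preserves $J$ and $\Lambda_a$. Hence any such $\fQ$, which we now fix, is stable
under an open subgroup of $\ZZ_p^\times$.

Let $\gamma\in\Gamma$, and let $P$ be the minimal polynomial of $\gamma$ modulo $\fQ$ over
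the fraction field of $\Lambda_a$, of degree $d$. It lies in $\Lambda_a[X]$, because
$\Lambda_a$ is integrally closed. It is congruent to $(X-1)^d$ modulo the maximal ideal,
because $\Lambda/\fQ$ is local. If a positive integer $b$ stabilises $\fQ$, then
$$
P(X)\ \text{ divides }\ ([b]P)(X^b).
$$
Given a character $\psi$ of finite order of $\Gamma^a$, choose such a $b>1$ with
$\psi^b=\psi$. The roots of $\psi(P)$ are then stable under $\alpha\mapsto\alpha^b$, and they
are congruent to $1$. So they are $p$-power roots of unity.

Let $\mu$ be a coefficient of $P$, viewed as a $\ZZ_p$-valued measure on $\Gamma^a$. Up to
sign, each $\psi(\mu)$ is a sum of at most $2^d$ roots of unity of $p$-power order. By
Fourier inversion, the mass $\mu(W)$ of a coset $W$ of an open subgroup lies in
$$
\ZZ[\mu_{p^\infty},1/p]\cap\ZZ_p=\ZZ .
$$
Parseval's identity gives $\sum_W\mu(W)^2\le4^d$, the sum being over the cosets of any open
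subgroup. So the number of cosets of non-zero mass is bounded. It cannot decrease when the
subgroup shrinks, and therefore it stabilises. Thus $\mu$ is a finite $\ZZ$-linear
combination of elements of $\Gamma^a$.

It follows that $P\in\ZZ[\Xi][X]$ for a subgroup $\Xi\cong\ZZ^r$ of $\Gamma^a$. The
characters $\psi$ separate the points of $\Xi$, so they are dense in its unitary dual. Hence
all roots of $P$ lie on the unit circle at every unitary character of $\Xi$. By Jensen's
formula, $P$ has logarithmic Mahler measure zero. One of the factors given by theorem
\ref{boyd} must vanish at $\gamma$ in the domain $\Lambda/\fQ$. This factor involves $X$,
since $\fQ\cap\Lambda_a=0$. We conclude that
$$
\gamma^{\,j}\eta\equiv1\pmod{\fQ}\qquad\text{for some integer }j\ne0\text{ and some }\eta\in\Gamma^a .
$$

Apply this to $\gamma_1,\dots,\gamma_a$, and let $\Delta_0$ be the $\ZZ_p$-span of the $a$
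elements $\gamma_i^{\,j_i}\eta_i$ so obtained. Then $\Delta_0\times\Gamma^a$ is open in
$\Gamma$. The kernel of $\Lambda\to\ZZ_p[[\Gamma/\Delta_0]]$ is generated by the
$\gamma_i^{\,j_i}\eta_i-1$, so it lies in $\fQ$. Let $\Delta/\Delta_0$ be the finite torsion
subgroup of $\Gamma/\Delta_0$. Then
$$
\ZZ_p[[\Gamma/\Delta_0]]\cong\ZZ_p[\Delta/\Delta_0][[\Gamma/\Delta]].
$$
This ring is finite over $\Lambda_a$, so $\fQ$ defines one of its minimal primes. Hence $\fQ$
is the kernel of the map to $\ZZ_p[\varphi][[\Gamma/\Delta]]$ attached to a character
$\varphi$ of $\Delta/\Delta_0$. Therefore $J\subseteq\fQ$ vanishes at all $\chi$ with
$\chi|_\Delta=\varphi$, and (ii) holds.
\end{proof}

\subsection{The main result}

\begin{Thm}\label{main}
Let $A/F$ satisfy {\rm (H1)} and {\rm (H2)}, and let $a>0$. For all but $O(d_m/m^a)$ of the
$d_m$ characters $\chi$ of $\Gal(\FF_m/F)$,
$$
L(A,\chi,1)\neq0,
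$$
the Mordell--Weil and Tate--Shafarevich groups of $A_\chi$ are finite, and $A_\chi$ satisfies
the Birch and Swinnerton-Dyer conjecture. The implied constant depends on $A$, $\fp$,
$\infty$ and $a$.
\end{Thm}

\begin{proof}
Let $\Omega$ be a coset of finite codimension. By theorem \ref{coset} it contains a character
$\chi$ with $\XX\otimes_{\Lambda,\chi}\Qb=0$. By proposition \ref{fg} and Nakayama's lemma,
some $f\in\Lambda$ with $\chi(f)\ne0$ annihilates $\XX$. By proposition \ref{ann}, $f\in J$.

This excludes the second alternative of proposition \ref{count}. So
$\#(Z\cap\widehat\Gamma_m)=O(d_m/m^a)$, and theorem \ref{kt} gives the assertions for all
non-trivial $\chi\notin Z$.
\end{proof}

\begin{Cor}
For every $a>0$,
$$
\rk A(\FF_m)\ \le\ \ord_{s=1}L(A/\FF_m,s)\ =\ O\left(\frac{d_m}{(\log d_m)^a}\right).
$$
\end{Cor}

\begin{proof}
The inequality is due to Tate \cite{ta}. The function $L(A/\FF_m,s)$ is the product of the
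$L(A,\chi,s)$ for $\chi\in\widehat\Gamma_m$. By the Grothendieck--Ogg--Shafarevich formula,
each factor vanishes to order $O(m)$. Now use theorem \ref{main} with $a+1$ in place of $a$,
and $m\asymp\log d_m$.
\end{proof}

\begin{Cor}
These conclusions hold for every non-isotrivial elliptic curve $E/F$ and all places
$\fp\neq\infty$ if $p\notin\{2,3,5,7,13\}$. For the remaining $p$, they hold unless $\fp$ is
the only place of potentially supersingular reduction.
\end{Cor}

\begin{proof}
The curve $E$ is ordinary, $\dim V=1$, and $E(F^s)[p^\infty]$ is finite
\cite[Theorem 4.2]{blv}. So (H1) holds. The non-constant function $j(E)$ takes every
supersingular value. If $p\notin\{2,3,5,7,13\}$, there are at least two such values and one of
them lies in $\FP$. They are then taken at two different places, and (H2) holds for every $\fp$.
\end{proof}

In particular the theorem applies, in every characteristic, to the curves with split
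multiplicative reduction at $\fp$ and $\infty$ considered in \cite{te} and \cite{hl}.

\medskip\noindent
\textbf{Remark.} The exceptional set need not be finite. Let $p$ be odd, $F=\FQ(x)$, and let
$\fp$ and $\infty$ be the zero and the pole of $x$. Suppose that $E$ is defined over
$\FQ(x^2)$, has good reduction at $x^2=0$, and has root number $-1$ over $F$. The characters
inverted by $x\mapsto-x$ are ring class characters of conductor prime to that of $E$.
Twisting by them preserves self-duality and the root number. So $L(E,\chi,1)=0$ for all of
them, and $\widehat\Gamma_m$ contains $q^{\lfloor m/2\rfloor}$ such characters.

\end{document}
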